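\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Alt}{\mathsf{A}}
\newcommand{\Swan}{\mathsf{Swan}}

\begin{document}
\title[Rigid local systems and the Conway groups]{Rigid local systems with monodromy group a Conway group: existence and uniqueness}
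\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a rigid local system of rank $23$ in characteristic $2$ whose geometric and arithmetic monodromy groups are $\Co_2$. We prove that outside characteristic $2$ there is exactly one rigid local system of rank $23$ with this group, the one found by Katz, Rojas-Le\'on and Tiep in characteristic $3$. We also determine all hypergeometric sheaves whose projective monodromy group is one of the three Conway groups. There are eleven of them.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Katz, Rojas-Le\'on and Tiep \cite{KRLT2} found a hypergeometric sheaf of rank $23$ in characteristic $3$ with monodromy group $\Co_2$. We prove that \emph{a rigid local system of rank $23$ with monodromy group $\Co_2$ exists if and only if the characteristic is $2$ or $3$, and that in characteristic $3$ theirs is the only one} (Theorem \ref{main}). Nothing is assumed about the number or the nature of the singularities. We also prove that \emph{the hypergeometric sheaves with projective monodromy group $\Co_1$, $\Co_2$ or $\Co_3$ are, up to twist and translation, the eleven sheaves of Table \ref{list}} (Theorems \ref{groups} and \ref{converse}). Four of these come from \cite{KRLT1,KRLT2,KRLT3}, and we have not found the other seven in the literature. The groups and representations that are candidates for hypergeometric monodromy were determined in \cite{KT}, and other sporadic groups are realized in \cite{KRLT4}.

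The first two sections contain generalities. Finiteness is proved in the third, and the groups are identified in the fourth. The fifth section shows that the list is complete. The sixth treats arbitrary rigid local systems, by reducing them modulo $2$.

\section{The set up, and the eleven sheaves}
Let $p\neq\ell$ be primes. An irreducible $\overline{\Q_\ell}$-local system $\sF$ on a dense open set $j:U\subset \P^1$ is called \emph{rigid} if $H^1(\P^1,j_\star\End(\sF))=0$ geometrically. Monodromy means geometric monodromy unless we say otherwise.

We identify tame characters of finite order with roots of unity of order prime to $p$. Let $A$ and $B$ be coprime products of distinct cyclotomic polynomials $\Phi_d$, $p\nmid d$, of degrees $n>m$. We write $\sH(A;B)$ for the hypergeometric sheaf whose upstairs characters are the roots of $A$ and whose downstairs characters are the roots of $B$. It is a rigid local system of rank $n$ on $\G_m$, pure of weight $n+m-1$, cf. \cite[8.4, 8.5]{ESDE}. It is tame at $0$, where a generator $g$ of inertia has characteristic polynomial $A$. At $\infty$ it is $T\oplus W$, with $T$ the sum of the downstairs characters and $W$ totally wild of dimension $w=n-m$ and Swan conductor $1$.

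\begin{table}[ht]
\[
\begin{array}{c|c|l|l|c|c}
\text{row}&p&A&B&\text{group}&\text{cf.}\\ \hline
1&2&\Phi_1\Phi_{23}&\Phi_{15}&\Co_2&\\
2&3&\Phi_1\Phi_{23}&\Phi_2\Phi_4&\Co_2&\text{\cite{KRLT2}}\\
3&3&\Phi_1\Phi_{23}&\Phi_2&\Co_3&\text{\cite{KRLT1}}\\
4&3&\Phi_1\Phi_{23}&\Phi_2\Phi_{10}&\Co_3&\text{\cite{KRLT1}}\\
5&2&\Phi_{39}&\Phi_1&2.\Co_1&\text{\cite{KRLT3}}\\
6&2&\Phi_{35}&\Phi_1\Phi_3&2.\Co_1&\\
7&2&\Phi_{39}&\Phi_1\Phi_{15}&2.\Co_1&\\
8&3&\Phi_{35}&\Phi_1\Phi_2\Phi_{10}&2.\Co_1&\\
9&3&\Phi_{52}&\Phi_1\Phi_2\Phi_5&2.\Co_1&\\
10&5&\Phi_{39}&\Phi_1\Phi_2\Phi_6&2.\Co_1&\\
11&5&\Phi_{56}&\Phi_1\Phi_2\Phi_3&2.\Co_1&
\end{array}
\]
\caption{The sheaves $\sH(A;B)$ attached to the Conway groups}\label{list}
\end{table}

Suppose that the monodromy is finite. The image of inertia at $\infty$ is $P\rtimes\langle\gamma\rangle$, with $P$ a $p$-group and $\gamma$ of order prime to $p$. Write $w=w_0q$, where $q$ is the $p$-part of $w$. We use the following known facts.
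\begin{itemize}
\item $W|_P$ is the sum of $w_0$ distinct irreducibles of dimension $q$, which $\gamma$ permutes cyclically \cite[1.14]{GKM}.
\item If $q=1$, then $P$ is the additive group of $\F_p(\mu_w)$, acting by the characters $x\mapsto\psi(\mathrm{Trace}(\zeta x))$, $\zeta\in\mu_w$, for $\psi$ a nontrivial character of $\F_p$ \cite[Lemma 3.1]{KRLT3}.
\item If $q>1$, the eigenvalues of $\gamma^{w_0}$ on each summand form a set $\eta\cdot(\mu_{q+1}\setminus\{1\})$ \cite[\S4]{KT}.
\end{itemize}

\begin{lem}[Spectrum Lemma]\label{spectrum}
Suppose that $\sH(A;B)$ is orthogonally self dual, with finite monodromy. Then $w$ is odd if $p=2$, and even otherwise. The set of eigenvalues of $\gamma$ on $W$ is $\mu_w$ if $q=1$, and $\{z\in\mu_{w_0(q+1)}:z^{w_0}\neq-1\}$ if $q>1$.
\end{lem}
\begin{proof}
Let $p=2$. The space $H^1(\P^1,j_\star\sH(A;B))$ is symplectic, and it has dimension $1$ unless $\Phi_1|AB$. So $\Phi_1|AB$, and $w$ is odd. The eigenlines of $P$ in $W$ are nonisotropic and $\gamma$ has odd order, so $\gamma^w$ is trivial on them.

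Let $p$ be odd. No summand $W_1$ of $W|_P$ is self dual. Hence $w_0$ is even and $\gamma^{w_0/2}$ carries $W_1$ to its dual. The form $\beta(x,y)=(x,\gamma^{w_0/2}y)$ on $W_1$ is nondegenerate, and $\beta(y,x)=\beta(\gamma^{w_0}x,y)$. Thus $\gamma^{w_0}$ has determinant $1$ on $W_1$. This settles the case $q=1$, and gives $\eta=-1$ when $q>1$.
\end{proof}

\begin{lem}[Primitivity Lemma]\label{primitive}
The sheaves of Table \ref{list} are self dual with trivial determinant. Those in rows $1$, $4$ and $6$--$11$ are primitive.
\end{lem}
\begin{proof}
The first assertion follows from \cite[8.8.1, 8.11.6]{ESDE}. By \cite[Proposition 1.2]{KRLT3}, an induced sheaf satisfies one of the following conditions, where a coset means a coset of some $\mu_k$.
\begin{enumerate}[\rm(a)]
\item The sets of roots of $A$ and of $B$ are both stable under $\mu_r$, for some prime $r$.
\item $p|n$, and the roots of $A$ form a disjoint union of two cosets.
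\item The roots of $A$ form one coset, and those of $B$ a disjoint union of two.
\end{enumerate}
In rows $1$ and $4$ we have $\gcd(n,pm)=1$, and $B$ is not as in (c). In rows $6$--$11$, a coset of roots of $A$ has size $1$, $2$ or $4$. This leaves only (a) with $r=2$, which fails for $B$.
\end{proof}

We regard $\Co_2$ and $\Co_3$ as subgroups of $2.\Co_1$, the automorphism group of the Leech lattice. An element has \emph{shape} $\prod d^{a_d}$ if its characteristic polynomial on that lattice is $\prod(X^d-1)^{a_d}$. The shapes are tabulated in \cite{Ko}. Other facts about these groups and their lattices are taken from \cite{ATLAS,CS}.

\section{A criterion for finite monodromy}
Put $((y))=y-\lfloor y\rfloor-1/2$ for $y\notin\Z$, and $((y))=0$ for $y\in\Z$. For $x\in\Q/\Z$ of order prime to $p$, let $v(x)$ be the mean of $((y))$ over the orbit of $x$ under multiplication by $p$. For $x\ne0$, Kubert's function at $x$ is $v(x)+1/2$. Let $C_A,C_B\subset[0,1)$ be the sets of $c$ such that $e^{2\pi ic}$ is a root of $A$, respectively of $B$, and let $C$ be their union. If $A/B=\prod(X^d-1)^{a_d}$, we put
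\[
E(x):=\sum_{c\in C_A}v(x+c)-\sum_{c\in C_B}v(x+c)=\sum_d a_dv(dx).
\]
This is an odd function of $x$.

\begin{lem}\label{criterion}
$\sH(A;B)$ has finite monodromy if and only if $E(x)=0$ for $x\in C$ and $|E(x)|\le1/2$ for all other $x$.
\end{lem}
\begin{proof}
This is the argument of \cite[Lemmas 1.7 and 2.1]{KRLT2}. Work over a large finite field and twist to weight zero. The traces lie in $\Q(\zeta_p)$, which has only one place over $p$, so the determinant has finite order. By \cite[8.14]{ESDE}, the monodromy is finite if and only if all traces are $p$-integral, that is, if and only if their Mellin transforms are. These are normalized products of Gauss sums \cite[8.2.8]{ESDE}. By Stickelberger's theorem their valuations are $E(x)$ for $x\in C$, and $E(x)+1/2$ for $x\notin C$.
\end{proof}

We verify this condition by means of a potential on a finite graph of carries, a device used in coding theory by Hollmann and Xiang \cite{HX}. Suppose that $0\in C$. Let $C^+$ be the one of $C_A,C_B$ that contains $0$, let $C^-$ be the other, and put
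\[
\Delta(x):=\sum_{c\in C^+}\lfloor x+c\rfloor-\sum_{c\in C^-}\lfloor x+c\rfloor\qquad(x\in\R).
\]
Thus $\Delta(0)=0$, and $\Delta$ jumps by $\pm1$ at the points of $C^\pm+\Z$. List $C$ as $0=c_0<\dots<c_{n+m-1}$, and put $c_{n+m}=1$.

\begin{lem}\label{potential}
Let $h:\R/\Z\to\Z$ be constant on each interval $[c_i,c_{i+1})$. Suppose that
\begin{equation}\label{pot}
h(x)+p\Delta(x)\le h(px)+\Delta(px)
\end{equation}
at the points $x=(c+t)/p$, $c\in C$, $t=0,\dots,p-1$. Then $\sH(A;B)$ has finite monodromy.
\end{lem}
\begin{proof}
Multiplication by $p$ permutes $C^+$ and $C^-$ modulo $\Z$. So the difference of the two sides is periodic and right continuous, and it jumps only at the given points. Hence \eqref{pot} holds for all real $x$, and also for limits from the left. The periodic function $\phi(x)=(|C^+|-|C^-|)x-\Delta(x)$ is equal, away from $C$, to
\[
\tfrac12+\sum_{c\in C^+}((x+c))-\sum_{c\in C^-}((x+c)),
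\]
and \eqref{pot} says that $h(x)-h(px)\le p\phi(x)-\phi(px)$. Summing over the orbit of $x$, we see that both one-sided limits of $\phi$ have nonnegative mean. The smaller of these means is $1/2\pm E(x)$ if $x\notin C$, and $\pm E(x)$ if $x\in C$, with a sign independent of $x$. As $E$ is odd, Lemma \ref{criterion} applies.
\end{proof}

\section{Theorems of finite monodromy}
\begin{thm}\label{finite}
The sheaves in rows $1$ and $6$--$11$ of Table \ref{list} have finite monodromy.
\end{thm}
\begin{proof}
We apply Lemma \ref{potential}. In row $1$ we have $\Delta(x+1)=\Delta(x)+15$, and we choose $h$ as follows.
{\small
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccccccccccccc}
345c&0&15&23&30&45&46&60&75&90&92&105&120&135&150&161&165\\
\Delta(c)&0&1&0&1&2&1&2&3&4&3&4&5&6&7&6&7\\
h(c)&0&1&0&2&1&2&2&1&1&1&2&1&1&0&1&1\\ \hline
345c&180&184&195&210&225&240&253&255&270&285&299&300&315&322&330\\
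\Delta(c)&8&7&8&9&10&11&10&11&12&13&12&13&14&13&14\\
h(c)&1&1&2&1&1&0&1&1&1&0&1&1&0&1&1
\end{array}
\]}
The $62$ instances of \eqref{pot} are read off from this table. For example, $c=15/345$ and $t=1$ give $x=180/345$ and $1+2\cdot8\le1+(1+15)$.

In the other rows we take for $h(c_0),h(c_1),\dots$ the successive digits of the following strings.
\[
\begin{array}{r|l}
6&01121\ 12210\ 10112\ 12000\ 11011\ 21\\
7&01101\ 10111\ 01121\ 11101\ 12111\ 22122\ 121\\
8&12321\ 23210\ 12123\ 23234\ 12123\ 21232\\
9&23234\ 12123\ 21232\ 12321\ 23210\ 12123\\
10&12341\ 01234\ 12343\ 45234\ 56323\ 452\\
11&34523\ 45632\ 34521\ 23410\ 12341\ 234
\end{array}
\]
Here $C^+=C_B$ and $\Delta(x+1)=\Delta(x)-w$. In each row, the $p(n+m)$ instances of \eqref{pot} hold by the same direct substitution.
\end{proof}

\section{Determination of the monodromy groups}
\begin{thm}\label{groups}
Each sheaf of Table \ref{list} has the monodromy group shown there, and has a descent to $\G_m/\F_p$ for which $G_{arith}=G_{geom}$.
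\end{thm}
\begin{proof}
Write $G$ for the monodromy group and $V$ for its representation. Rows $2$ and $5$ are treated in \cite{KRLT2,KRLT3}. By \cite{KRLT1}, the family of sums $\sum_x\psi(x^{23}+sx^5+tx)\chi_2(x)$ in characteristic $3$ has monodromy group $\Co_3$, and so does its restriction to $s=0$. Its restrictions to $s=0$ and to $t=0$ are, up to translation, the pullbacks by $[23]$ of rows $3$ and $4$. Since $\Co_3$ is its own normalizer in $\SO_{23}$, this settles row $3$. In row $4$ it shows that $G$ has a normal subgroup, of index dividing $23$, that embeds in $\Co_3$.

\smallskip
{\it Rows $1$ and $4$.} Here $G$ is a finite primitive subgroup of $\SO_{23}$. By the proof of \cite[Theorem 4.1]{KRLT2}, it is $\Co_2$ or $\Co_3$, or else it has socle $\Alt_{24}$, $M_{24}$ or $\PSL_2(23)$. In the last three cases the elements of odd order have trace $\ge-1$. But by Lemma \ref{spectrum}, $\gamma^5$ has order $3$ and trace $-4$ in row $1$, and $\gamma^4$ has order $5$ and trace $-2$ in row $4$. So $G$ is $\Co_2$ or $\Co_3$, and in row $4$ it is $\Co_3$.

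Suppose that $G=\Co_3$ in row $1$. This group permutes $276$ equiangular lines in $\R^{23}$, spanned by unit vectors with inner products $\pm1/5$. The squares of these vectors form a basis of $\mathrm{Sym}^2V$. The element $\gamma$ has characteristic polynomial $(X^{15}-1)\Phi_{15}$, so its trace on $\mathrm{Sym}^2V$ is $(1+1)/2=1$. Hence it fixes one of the lines and, having odd order, a unit vector $u$ on that line. Now $W$ has an orthonormal basis $e_1,\dots,e_{15}$ of eigenvectors of $P=\F_{16}$, permuted cyclically by $\gamma$, and $V^\gamma$ is spanned by $\sum e_i$. An element $x\ne1$ of $P$ changes the signs of exactly eight of the $e_i$. So $(u,xu)=-1/15$, which is impossible. Thus $G=\Co_2$.

\smallskip
{\it Rows $6$--$11$.} Here $G$ is finite and primitive, with center contained in $\{\pm1\}$. It is tensor indecomposable by \cite[Theorem 2.1]{KRLT3}, and $24$ is neither a prime nor a proper power. By \cite[Proposition 2.8]{GT}, $G$ has an irreducible quasisimple normal subgroup. By \cite{HM}, its simple quotient $S$ is $\Co_1$, $\Alt_{25}$, or one of
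\[
\Alt_7,\ \Alt_8,\ \PSL_3(4),\ \mathrm{PSU}_4(2),\ \mathrm{PSp}_4(7),\ \PSL_2(r)\ \ (r=23,25,47,49).
\]
If $S=\Alt_{25}$, then one of $\pm g$ lies in $\mathsf S_{25}$. This is absurd, as its eigenvalues have order $\ge35$. For the displayed groups, $\mathrm{Aut}(S)$ has no element of order $35$ or $39$, and its order is divisible by neither $3^5$ nor $5^3$. But $g$ has order $35$ or $39$ in rows $6$, $7$, $8$, $10$. In rows $9$ and $11$, $P$ has an irreducible representation of degree $9$, respectively $5$, so its order is at least $3^5$, respectively $5^3$. Hence $S=\Co_1$, and $G=2.\Co_1$.

\smallskip
Finally, each sheaf descends to $\F_p$ by \cite[8.8]{GKM}. Since $G$ has no outer automorphisms, the Frobenius at $1\in\G_m(\F_p)$ is a scalar multiple of an element of $G$. A constant field twist removes the scalar.
\end{proof}

\begin{cor}
The pullback $[23]^\star\sH(\Phi_1\Phi_{23};\Phi_{15})$ gives a local system on $\A^1/\F_2$ with $G_{geom}=G_{arith}=\Co_2$.
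\end{cor}
\begin{proof}
The pullback kills the local monodromy at $0$. It replaces $G_{geom}$ by a normal subgroup with cyclic quotient, and does not enlarge $G_{arith}$.
\end{proof}

\section{Completeness of the list}
\begin{thm}\label{converse}
Let $\sH$ be an irreducible hypergeometric sheaf of type $(n,m)$, $n>m$, in any characteristic $p$. Suppose that its monodromy group $G$ is finite, and that $G/Z(G)$ is $\Co_1$, $\Co_2$ or $\Co_3$. Then, after a multiplicative translation and tensoring with a Kummer sheaf, $\sH$ is in Table \ref{list}.
\end{thm}
\begin{proof}
As in \cite{KT}, we compare the two local monodromies with the conjugacy classes. By finiteness, the upstairs characters are distinct, and so are the downstairs ones. So $n$ is at most the largest element order in $G/Z(G)$, which is $\le60$. Hence $[G,G]$ is $\Co_2$ or $\Co_3$ with $n=23$, or $2.\Co_1$ with $n=24$. The group $G$ contains no pseudoreflection, so $w\ge2$. Its linear characters therefore have slope $<1$ and are tame. After a Kummer twist we may assume that $G=[G,G]$. The representation is then rational, so $\sH$ is a translate of some $\sH(A;B)$. Put $B'=B$ if $n=24$, and $B'=\Phi_1B$ if $n=23$.

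\smallskip
{\it The point $\infty$.} The fixed space of an element of order $p$ has codimension at least $8$, $12$ or $16$, according as $p=2$, $p=3$ or $p\ge5$. The same bounds hold for $w$. On the Leech lattice, $\gamma$ has the eigenvalues given in Lemma \ref{spectrum}, and all its multiplicities are $\le2$ (that of $1$ being even). We inspect the shapes with these properties.

If $p=2$, we find $1^215^2/(3\cdot5)$, $3\cdot21$ and $1\cdot23$, with $w=15$, $21$ and $23$.

If $p$ is odd and $q=1$, we find $4\cdot20$ and $2\cdot22$, with $w=20$ and $22$. Since $|\F_p(\mu_w)|$ divides $|G|$, either $p=3$ or $(p,w)=(23,22)$. The latter is excluded because an element of order $23$ is not conjugate to its inverse.

If $p$ is odd and $q>1$, then $P$ is nonabelian, so $(p,w)$ is $(3,12)$, $(3,24)$, $(3,18)$ or $(5,20)$. No shape contains $\Phi_1\Phi_2\Phi_4\Phi_{16}$ or $\Phi_{32}$, which excludes the first two. The third gives $\pm\gamma$ the shape $1\cdot2\cdot10\cdot20/(4\cdot5)$, and the fourth gives it the shape $1\cdot4\cdot6\cdot24/(3\cdot8)$.

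Thus $p\le5$, and the possibilities are
\[
\begin{array}{ll}
p=2:&B'=\Phi_1,\ \Phi_1\Phi_3,\ \Phi_1\Phi_{15};\\
p=3:&B'=\Phi_1\Phi_2,\ \Phi_1\Phi_2\Phi_4,\ \Phi_1\Phi_2\Phi_5,\ \Phi_1\Phi_2\Phi_{10};\\
p=5:&B'=\Phi_1\Phi_2\Phi_3,\ \Phi_1\Phi_2\Phi_6.
\end{array}
\]

\smallskip
{\it The point $0$.} The element $g$ has distinct eigenvalues, and its order is not divisible by $30$. If $n=23$, the shapes leave only $A=\Phi_1\Phi_{23}$. If $n=24$, then up to quadratic twist $A$ is one of
\[
\Phi_{35},\ \ \Phi_{39},\ \ \Phi_{52},\ \ \Phi_{56},\ \ \Phi_{84},\ \ \Phi_{20}\Phi_{40},\ \ \Phi_6\Phi_{12}\Phi_{18}\Phi_{36}.
\]

\smallskip
{\it The pairs $(A,B)$.} The order of $g$ must be prime to $p$, and $A$ must be prime to $B$. As $G$ is perfect, $\sH$ is not Kummer induced. This excludes $B=1$, and the pairs in which $A$ and $B$ are both even polynomials. For $p=2$, the group of $\sH(\Phi_1\Phi_{23};\Phi_3)$ lies in $\mathsf S_{24}$ by \cite[Remark 2.2]{KRLT2}. Up to quadratic twist, the remaining pairs are those of Table \ref{list} and those below. For each of the latter we give a point at which Lemma \ref{criterion} fails.
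\[
\begin{array}[b]{c|l|l|c|c}
p&A&B&x&E(x)\\ \hline
2&\Phi_{35}&\Phi_1&1/35&1/6\\
2&\Phi_{35}&\Phi_1\Phi_{15}&1/51&5/8\\
2&\Phi_{39}&\Phi_1\Phi_3&1/39&-1/6\\
3&\Phi_1\Phi_{23}&\Phi_2\Phi_5&1/23&-3/11\\
3&\Phi_{35}&\Phi_1\Phi_2\text{ or }\Phi_1\Phi_2\Phi_4&1/8&-1\\
3&\Phi_{35}&\Phi_1\Phi_2\Phi_5&1/8&-3/2\\
3&\Phi_{56}&\Phi_1\Phi_2\Phi_5&1/56&-1/6\\
3&\Phi_{20}\Phi_{40}&\Phi_1\Phi_2\Phi_5&7/40&-1/4\\
5&\Phi_1\Phi_{23}&\Phi_2\Phi_3&11/124&-5/6\\
5&\Phi_1\Phi_{23}&\Phi_2\Phi_6&2174/(5^6-1)&-2/3\\
5&\Phi_{39}&\Phi_1\Phi_2\Phi_3&1/39&-1/4\\
5&\Phi_{52}&\Phi_1\Phi_2\Phi_3&3/52&-1/4\\
5&\Phi_{84}&\Phi_1\Phi_2\Phi_3&1/84&-1/6\\
5&\Phi_6\Phi_{12}\Phi_{18}\Phi_{36}&\Phi_1\Phi_2\Phi_3&1/36&1/3
\end{array}\qedhere
\]
\end{proof}

\section{Arbitrary rigid local systems with monodromy group $\Co_2$}
Let $\sF$ be a rigid local system of rank $23$, over an algebraically closed field of characteristic $p\ne2$, possibly $0$. Suppose that its monodromy group is $G=\Co_2$, acting on $V$. Any $G$-module $N$ over $\overline{\Q_\ell}$ or $\F_2$ defines a local system, and we put $h^1(N)=\dim H^1(\P^1,j_\star N)$. If $I_x\le G$ is the inertia group at $x$, the Euler--Poincar\'e formula reads
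\begin{equation}\label{EP}
\sum_x\bigl(\dim N/N^{I_x}+\Swan_x(N)\bigr)=2\dim N-\dim N^G-\dim N_G+h^1(N).
\end{equation}
We use it over $\F_2$ in the manner of Scott's inequality \cite{Sc}. Reduction modulo $2$ preserves Swan conductors, and can only enlarge spaces of invariants.

The group $G$ preserves the shorter Leech lattice $L$, which is unimodular of rank $23$. We have $\overline L:=L/2L=\F_2\oplus M$, where $M$ is absolutely irreducible and carries the nondegenerate quadratic form $(y,y)/2$.

At a given point, write $I=P\rtimes\langle\gamma\rangle$ and $V=T\oplus W$ with $T=V^P$. Then $f:=\dim T$ is odd. Let $t_\zeta$ be the multiplicity of $\zeta$ as an eigenvalue of $\gamma$ on $T$, and put $\mu=\dim M^I$. Let $n_1\ge n_2\ge\cdots$ be the numbers $t_\zeta$ for $\zeta$ of order $1,2,4,8,\dots$. We call the point
\begin{itemize}
\item \emph{ordinary} if $\mu+1=t_1=n_1>n_2$;
\item \emph{special} if $\mu=t_{-1}=n_1=n_3>t_1$.
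\end{itemize}

\begin{lem}[Reduction Lemma]\label{reduction}
Exactly one point is special, and all others are ordinary. Moreover $h^1(M)=0$, and the sum of $\min(t_1,t_{-1})$ over all points is at most $1$.
\end{lem}
\begin{proof}
Put $\delta_x=\dim\End(\overline L)^{I_x}-\dim\End(V)^{I_x}\ge0$. We compare \eqref{EP} for $\End(V)$ and for $\End(\overline L)=\F_2\oplus M\oplus M\oplus\End(M)$. Rigidity gives
\begin{equation}\label{slack}
2h^1(M)+\sum_x\delta_x\le2.
\end{equation}

Fix a point. Let $L_0$ be the part of $L\otimes\Z_2$ fixed by $P$ and by the odd part of $\gamma$. Write $\overline{L_0}=\F_2\oplus M_0$. The orthogonal complement of $L_0$ is even and unimodular. So the determinant of $\gamma$ on it is $(-1)^D$, where $D$ is the Dickson invariant of the reduction, namely the rank of $\gamma-1$ modulo $2$. As $G$ is perfect, the determinant on $L$ and the Dickson invariant on $M$ are trivial. Hence the two invariants also agree on $L_0$ and $M_0$, which means that
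\[
\mu\equiv t_{-1}\equiv t_1+1\pmod 2.
\]

Let $r_i$ be the number of Jordan blocks of size $\ge i$ of $\gamma$ on $M_0$, so that $r_1=\mu$. As $M_0$ is symplectic, $r_{2i-1}\equiv r_{2i}\pmod2$. By semicontinuity of kernels, the partition $\pi=(r_1+1,r_2,r_3,\dots)$ dominates $(n_i)$. Also
\[
\delta':=\sum\pi_i^2-\sum n_i^2\le\delta_x\le2.
\]
So either $\pi=(n_i)$, or $\delta'=2$ and $\pi$ arises from $(n_i)$ by moving one box from a row $j$ to a row $i<j$ of the same length.

Suppose that the first row is unchanged. Then $n_1=\mu+1>r_2\ge n_2$. Since $t_\zeta=t_{\bar\zeta}$, the number $n_1$ is $t_1$ or $t_{-1}$, and by parity it is $t_1$. The point is ordinary.

Otherwise $\mu=n_1=\dots=n_j>n_{j+1}$, while $r_{j-1}=\mu$ and $r_j=\mu-1$. So $j$ is odd and $j\ge3$. Hence exactly one of $t_1,t_{-1}$ equals $\mu$, and by parity it is $t_{-1}$. The point is special, and $\delta_x=2$.

By \eqref{EP}, $h^1(M)=h^1(V)+2-\sum_x(\mu+1-t_1)$. Together with \eqref{slack}, this shows that there is exactly one special point, that $h^1(M)=0$, and that $\pi=(n_i)$ at the ordinary points.

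At every point the number $\pi_1-\pi_2+\pi_3-\cdots$ of Jordan blocks of odd size is now $n_1-n_2+n_3-\cdots=|t_1-t_{-1}|$. Lifting the Jordan matrix to a unipotent matrix in characteristic zero, we get
\[
\dim(\wedge^2\overline{L_0})^\gamma\ge\tfrac12\Bigl(\sum\pi_i^2-|t_1-t_{-1}|\Bigr),
\]
whereas $(\wedge^2L_0)^\gamma$ has rank $\frac12(\sum n_i^2-t_1-t_{-1})$. Thus reduction raises the dimension of the $I$-invariants in $\wedge^2L$ by at least $\delta'/2+\min(t_1,t_{-1})$. On the other hand $h^1(\wedge^2V)=0$, and the $G$-invariants and coinvariants of $\wedge^2\overline L=M\oplus\wedge^2M$ have dimension $\le1$. By \eqref{EP}, these increases add up to at most $2$. The last assertion follows.
\end{proof}

For a totally wild representation $W$ of a finite inertia group $I$, of dimension $w$ and Swan conductor $s$, put
\[
Y(W)=ws-\Swan(\End(W)),\qquad e(W)=\dim\End(W)^I,\qquad Z(W)=Y(W)+e(W).
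\]

\begin{lem}[Conductor Lemma]\label{conductor}
\begin{enumerate}[\rm(i)]
\item Suppose that $W$ has a single slope, and let $b=\gcd(w,s)$. Then $W$ has at most $b$ irreducible constituents, and $Y(W)\le bs$.
\item If $W$ has slope components $W_i$, of dimensions $w_i$ and Swan conductors $s_i$, then $Y(W)=\sum Y(W_i)-\sum_{i<j}|s_iw_j-s_jw_i|$.
\item $Z(W)\le2s^2$, with equality only if $W$ is a sum of $s$ isomorphic irreducibles.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), each constituent has dimension divisible by $w/b$. We may take $W$ faithful. The last nontrivial ramification group $Q$ is central in $P$. Let $\lambda$ be a nontrivial character of $Q$, with $I$-orbit of length $d$. Extend it to $Q\langle\gamma^d\rangle$ and induce to $I$. The result has dimension $d|P/Q|$ and the single slope $s/w$, so
\begin{equation}\label{denominator}
d\,|P/Q|\,s/w\in\Z.
\end{equation}
If $p\nmid w/b$, then $w/b$ divides $d$, so each $\lambda$ has multiplicity $\le b$ in $W$. Therefore $\Swan(\End(W))\ge(w^2-bw)s/w$, as required.

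If $p$ divides $w/b$, pass to the local Fourier transform $W'$ of $W$ from $0$ to $\infty$, cf. \cite[7.4]{ESDE}. It has dimension $w+s$ and the single slope $s/(w+s)$, and $p\nmid(w+s)/b$. So it suffices to prove that $Y(W')=Y(W)$. By \cite{LG}, $W$ extends to a local system on $\G_m$ that is tame and semisimple at $\infty$. After a tame twist, it has no invariants there. Its Fourier transform is $W'$ at $\infty$. At $0$ it has the old tame monodromy, up to inversion, plus $s$ trivial characters. Fourier transform preserves the index of rigidity \cite[3.0]{RLS}, and $e(W')=e(W)$. Hence $\Swan(\End(W'))=\Swan(\End(W))+s^2$, that is, $Y(W')=Y(W)$.

Part (ii) holds because $W_i\otimes W_j^\vee$ has the larger of the two slopes. Part (iii) follows from (i) and (ii).
\end{proof}

\begin{thm}\label{main}
A rigid local system of rank $23$ with monodromy group $\Co_2$ exists over an algebraically closed field of characteristic $p\ge0$ if and only if $p=2$ or $p=3$. For $p=3$ it is unique up to automorphisms of $\P^1$, and is $\sH(\Phi_1\Phi_{23};\Phi_2\Phi_4)$.
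\end{thm}
\begin{proof}
Existence is part of Theorem \ref{groups}. Let $p\neq2$, and keep the notation above.

\smallskip
{\it Step 1: Tame points.} Here $t_{-1}$ is even. Put $c=\sum t_\zeta^2$. At a special point $t_1=1$ by Lemma \ref{reduction}. The shape of $\gamma$ is then among $2^216^2/(4\cdot8)$, $4\cdot20$ and $2\cdot6\cdot8\cdot24/(4\cdot12)$. So $t_{-1}=2$ and $c\le41$.

At an ordinary point $t_{-1}=0$, so $c\le193$ unless $\gamma=1$. The ordinary elements in which all multiplicities are $\le t_1+1$ are as follows.
\begin{equation}\label{tame}
\begin{array}{c|cccccccccc}
\text{order}&1&3&5&6&7&9&10&11&15&\text{others}\\ \hline
t_1&23&11&7&5&5&3&3&3&3&1\\
c&529&193&113&107&79&65&61&49&41&\le39
\end{array}
\end{equation}

\smallskip
{\it Step 2: Wild points.} Put $s=\Swan(V)$, $S=\Swan(\End(V))$, $w=23-f$, $e_T=\sum t_\zeta^2$ and $e=e_T+e(W)$. Then $S=(23+f)s-Y(W)$. Let $a$ be the largest multiplicity of an irreducible constituent of $W|_P$. Then $e(W)\le a\min(s,w)$.

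The trace $\chi$ of $V$ takes the values $-4,5,2,-2,3,2,1,0$ on the classes $3A$, $3B$, $9A$, $5A$, $5B$, $7A$, $11A$, $23AB$. A Sylow $3$-subgroup has $f=3$. A Sylow $5$-subgroup is $5^{1+2}$, with central elements in $5A$ and noncentral ones in $5B$. The formula for Swan conductors in terms of traces shows that $S/s$ is a weighted mean of the numbers $23+\chi(y)$, $1\ne y\in P$. We obtain the following table, in which a class name stands for the group it generates, and $3B^2$ is a group of order $9$ whose nontrivial elements lie in $3B$.
{\small
\[
\begin{array}{c|cccccccccc}
P&23A&11A&7A&5A&5B&\text{other $5$-groups}&3A&3B&3B^2&\text{other $3$-groups}\\ \hline
f&1&3&5&3&7&3&5&11&7&3\text{ or }5\\
a&1&2&3&5&4&1&9&6&2&\le4\\
S/s&23&24&25&21&26&\ge21&19&28&28&\ge19
\end{array}
\]}
If $P$ has prime order or is $3B^2$, then $W|_P$ is $a$ times the nontrivial part of the permutation module on $I/\langle\gamma\rangle$. So $a$ divides $s$, except perhaps in the last column.

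It follows that $S-e\ge S-as-f^2>0$, unless $s=1$ and $f=5$. In that case Lemma \ref{conductor} gives $S\ge27>e$.

\smallskip
{\it Step 3: Reduction to two points.} For $N=\End(V)$, the terms of the sum \eqref{EP} add up to $1056$. A wild point contributes more than $529$. A tame singular point contributes at least $336$, and at least $488$ if it is special. If $\sF$ were tame it would have at least three singular points, and $336+336+488>1056$. So there is exactly one wild point, which we put at $\infty$, and at most one other singular point, which we put at $0$.

From now on $g$ generates the inertia group at $0$, which may be trivial. Its multiplicities are written $m_\zeta$, and $c=\sum m_\zeta^2$. The other symbols refer to $\infty$. Rigidity says that $c=S+2-e$, or equivalently
\begin{equation}\label{Z}
Z(W)=2+(23s-c)+(fs-e_T).
\end{equation}
The vanishing of $h^1(M)$ says that $s$ is the sum of the values of $\mu$ at $0$ and $\infty$. The Euler--Poincar\'e formula for the Kummer twists of $\sF$ gives $m_\zeta\le s$ and $t_\zeta\le s$ for all $\zeta$. In particular $e_T\le fs$.

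\smallskip
{\it Case 1: $0$ is special.} Then $m_1=1$, $m_{-1}=2$ and $S-e\le39$. By Lemma \ref{reduction}, $t_{-1}=0$. So $s=t_1+1$ is even. If $s\ge4$, Step 2 gives $S-e\ge S-as-fs\ge40$.

So $s=2$ and $t_1=1$, and \eqref{Z} gives $Z(W)\ge2+5+1=8$. By Lemma \ref{conductor} equality holds, and $W$ is twice an irreducible. This irreducible is self dual, hence of even dimension, so $f\equiv3\pmod4$. Equality also gives $e_T=2f-1$, so every eigenvalue $\zeta\neq1$ on $T$ has multiplicity $2$. These come in conjugate pairs, so $f\equiv1\pmod 4$, a contradiction.

\smallskip
In the remaining cases $\infty$ is special. Then $s=m_1-1+t_{-1}$, $3t_{-1}\le f$ and $t_1\le1$.

\smallskip
{\it Case 2: $f\ge7$.} Here $s$ is even, so $t_{-1}=2$, $t_1=1$ and $s=m_1+1$. We have $e_T=13$ if $f=7$, and $e_T\le21$ if $f=11$. For $P=5B$, $3B$, $3B^2$ respectively, $s$ is divisible by $4$, $6$, $2$, and $c=S+2-e$ is at least
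\[
26s-11-4\min(s,16),\qquad 28s-19-6\min(s,12),\qquad 26s-11.
\]
Each of these bounds contradicts \eqref{tame}.

\smallskip
{\it Case 3: $f\le5$.} Here $t_{-1}=1$, $t_1=0$, $e_T=f\in\{3,5\}$, and $s=m_1$. So $(s,c)$ appears in \eqref{tame}. Since $s$ is odd, $p$ is $3$, $5$ or $7$, and $p=7$ only if $s=3$. We exclude each value $s>1$, using \eqref{Z} and Lemma \ref{conductor}.

\smallskip
$\bullet$ $s=3$. If $f=3$, then $Z(W)\ge12$. But $Z(W)\le4$ if $W$ has one slope, and $Z(W)\le8+2$ otherwise. If $f=5$ and $p=3$, then $c\le61$, so $Z(W)\ge20>2s^2$. If $p=7$, then $e(W)=72-c$ is $7$ or at least $11$, which is impossible with at most three constituents.

\smallskip
$\bullet$ $s=5$, $c=79$. Then $Z(W)=38+4f\ge50$. So $f=3$, $W$ is five times an irreducible, and $S=105$. By \eqref{EP} for $\wedge^2V$,
\[
\dim(\wedge^2V)^g+\dim(\wedge^2V)^I=\Swan(\wedge^2V)=(S-s)/2=50.
\]
But the first term is $37$, and the second is $1+10$ or $1+15$.

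\smallskip
$\bullet$ $s=5$, $c=107$. Then $p=5$ and $S=108+e(W)$, so $|P|$ is $25$ or $125$. The difference
\[
\dim\bigl(\End(V)/\End(V)^R\bigr)-21\dim(V/V^R)
\]
is nonnegative for all $R\le P$, and for $R=P$ it is $80$, respectively $96$. The first break of $P$ is at least $1/d$, where $d$ is the order of the action of $\gamma$ on $P$. If $|P|=25$, then $d|4$, so $S\ge105+20$, whereas $e(W)\le5$. If $|P|=125$, its normalizer is $5^{1+2}{:}4\mathsf S_4$, so $d\le12$ and $S\ge105+8$, whereas $e(W)\le4$.

\smallskip
$\bullet$ $s=7$. Then $p=3$, $a\le4$ and $Z(W)\ge68$. But $Y(W)\le7$ if $W$ has one slope, $Y(W)\le6^2+1$ otherwise, and $e(W)\le28$.

\smallskip
$\bullet$ $s=11$. Then $p=5$ and $a=1$, so $c\ge21\cdot11+2-3-11>193$.

\smallskip
$\bullet$ $s=23$. Then $Z(W)=2+22f\ge68$, so $W$ has more than one slope. Let $Q$ be the last nontrivial ramification group. Write $W=W_1\oplus W_2$, where $W_1=[V,Q]$ has dimension $w_1<w$ and Swan conductor $s_1$. Its slope $u=s_1/w_1$ satisfies $23/20<u<23/w_1$. There are three possibilities.

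Suppose that $Q$ is $3B$ or $5B$. Its centralizer is $3\times\mathrm{PSU}_4(2).2$ or $5\times\mathsf S_5$, so $Q$ is a direct factor of $P$. Thus some character of $P$ of order $p$ is nontrivial on $Q$. Its Swan conductor $u|I/P|$ is an integer prime to $p$. By \eqref{denominator}, $(p-1)u$ is also an integer prime to $p$. But the bounds on $u$ force $(p-1)u=p$.

Suppose that $Q=3B^2$. Then $w_1=16$ and $19\le s_1\le22$. The characters of $Q$ have multiplicity $2$ in $W_1$. As in the proof of Lemma \ref{conductor}, this gives the further bounds $Y(W_1)\le2s_1$ and $e(W_1)\le2\gcd(16,s_1)$. For $s_1=19,20,21,22$ we find $Z(W_1)\le20,48,22,48$ and $Z(W_2)\le32,18,8,2$. So $Z(W)<68$.

Suppose finally that $w_1=18$. Then $f=3$, $Z(W)=68$, and $W_2|_P$ is the sum of a nontrivial character and its inverse. If $s_1=22$, then $Z(W)\le48+2$. So $s_1=21$, $Y(W_2)=2$ and $e(W_2)\in\{1,2\}$. By Lemma \ref{conductor}(ii), $Z(W_1)=74-Z(W_2)$ is $70$ or $71$. As $Y(W_1)\le63$, we have $e(W_1)\ge7$, so $W_1$ is three times an irreducible. But then $9$ divides $Z(W_1)$.

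\smallskip
Hence $s=1$. By \cite[8.5.3]{ESDE}, $\sF$ is a multiplicative translate of a hypergeometric sheaf. By Theorems \ref{groups} and \ref{converse}, $p=3$ and this sheaf is a Kummer twist of row $2$ of Table \ref{list}. The twist is trivial, since $G$ has trivial center.
\end{proof}

\begin{rmk}
In characteristic $2$, Theorem \ref{converse} shows that row $1$ is the only hypergeometric sheaf with monodromy group $\Co_2$. Lemma \ref{reduction} is not available there, and we do not know whether characteristic $2$ has further rigid examples that are not hypergeometric.
\end{rmk}

\end{document}
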